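\documentclass[aps,prl,preprint]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\HH}{{\cal H}}
\newcommand{\EE}{{\cal E}}
\newcommand{\In}{{\rm in}}
\newcommand{\Out}{{\rm out}}

\begin{document}
\title{Exact boundary of the $\eta$-paired superconducting ground state
in extended Hubbard models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the exact on-site attraction at which Yang's $\eta$-paired state
becomes the ground state of the extended Hubbard model with bond-charge,
exchange and pair-hopping terms, for pair hopping below a volume-independent
threshold. The condition is necessary and sufficient, does not depend on the
filling, and is given by the lattice Green function of a two-electron problem.
It holds on hypercubic lattices in every dimension, except for the chain
without bond-charge interaction, where we prove that it fails. For arbitrary
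pair hopping we give explicit bounds, which at weak pair hopping improve the
best analytic criterion by a factor equal to the coordination number. We also
obtain the exact boundary of saturated ferromagnetism at half filling for weak
direct exchange.
\end{abstract}
\maketitle

Few models of interacting electrons are known to have a superconducting ground
state, and for still fewer is it known exactly where that state sets in. Yang's
$\eta$-paired states \cite{Yang} are eigenstates of the Hubbard model with
off-diagonal long-range order (ODLRO), but they are not its ground states. For
the attractive Hubbard model on hypercubic lattices, a proof of ODLRO has
appeared only very recently, at half filling and strong coupling \cite{MS}.

Nearest-neighbor interactions can make $\eta$-paired states the ground states.
This was first shown for bond-charge interaction $X$ equal to the hopping $t$
\cite{BKS}. Montorsi and Campbell \cite{MC} removed that restriction by means
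of a pair hopping $Y$: under one constraint on the couplings, Yang's state is
the ground state once $U$ is negative enough. The best analytic criterion is
that of de Boer and Schadschneider \cite{BS}, who diagonalize the Hamiltonian
on one bond. Larger clusters improve on it \cite{Sz,DSZ,Be}, and for the chain
Beccaria \cite{Be} showed that it is also necessary where the instability is
that of a single electron. At small $Y$, however, the bond criterion requires
$q$ times the attraction suggested by perturbation theory, $q$ being the
coordination number. In the ferromagnetic version of the problem, plaquettes
reduce this factor only to $q/2$ \cite{Sz}. To our knowledge the true boundary
in this regime has not been determined in any dimension.

This Letter determines it. We prove that at small but finite $Y$ the
$\eta$-paired states are ground states at all fillings if and only if this is
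so for two electrons, with a single exceptional case. The two-electron problem
is solved by standard means \cite{MRR}. The difficulty is to exclude every
many-electron instability up to the very point where two electrons become
unstable. For this we write the Hamiltonian as a positive form plus a
convergent series acting on the pairs, and bound the whole series by its first
terms. The use of positive forms goes back to \cite{BG,SV}, and their
perturbative construction is related to Hastings' sum-of-squares method
\cite{Ha}. A reduction of global to local stability was obtained, by other
means, for flat-band ferromagnets by Mielke \cite{Mi}.

Let $\Lambda$ be the periodic $d$-dimensional hypercubic lattice of even side
$L\ge6$, with $N=L^d$ and $q=2d$. With each bond $b=\{j,k\}$ counted once, the
Hamiltonian of \cite{MC} is
\begin{align}
H={}&U\sum_j\nu_j-\sum_{b,\sigma}
\big[t-X(n_{j,-\sigma}+n_{k,-\sigma})\big]
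(c^\dagger_{j\sigma}c_{k\sigma}+{\rm h.c.})\nonumber\\
&+\sum_b\Big[(V-\tfrac12W)n_jn_k-2W\,{\bf S}_j\cdot{\bf S}_k
+Y(a_j^\dagger a_k+{\rm h.c.})\Big],\label{ham}
\end{align}
where $a_j^\dagger=c^\dagger_{j\uparrow}c^\dagger_{j\downarrow}$ and
$\nu_j=n_{j\uparrow}n_{j\downarrow}$. As in \cite{MC,BS} we take $Y>0$ and
$V=(W-Y)/2$. The $\eta$-paired state of filling $n$ is
$|\eta_n\rangle=\big(\sum_j(-)^{|j|}a_j^\dagger\big)^{nN/2}|0\rangle$.

We call an electron on a singly occupied site a \emph{single}, and write
$s_j=n_j-2\nu_j$. Any other site carries a pseudospin, with down state
$|0\rangle$ and up state $(-)^{|j|}a_j^\dagger|0\rangle$. Let $P_{jk}$ project
on the pseudospin singlet of two sites. On a bond this singlet is
$|A_b\rangle=(a_j^\dagger+a_k^\dagger)|0\rangle/\sqrt2$. The spin singlet is
$|B_{jk}\rangle=(c^\dagger_{j\uparrow}c^\dagger_{k\downarrow}
+c^\dagger_{k\uparrow}c^\dagger_{j\downarrow})|0\rangle/\sqrt2$, and the
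two-site operator $C_b=|B_b\rangle\langle A_b|$ breaks a pair. Set
\[
\Delta=\frac{qY-U}2,\quad \tau=t-X,\quad \theta=1-\frac{2X}t,\quad
v_s=\frac{3W-Y}2,\quad v_t=-\frac{W+Y}2 .
\]
Evaluating (\ref{ham}) on the states of a bond gives
\begin{equation}
\HH\equiv H-\frac{U-qY}2\sum_jn_j
=\HH_0+\sum_b\big[2YP_b-2\tau(C_b+C_b^\dagger)\big],\qquad
\HH_0=\sum_{j,k}s_j\Omega_{jk}s_k .\label{ham2}
\end{equation}
Here $\Omega_{jj}=\Delta$, $\Omega_{jk}=-tK_{jk}+\frac12I_{jk}$ for neighbors,
and $\Omega_{jk}=0$ otherwise. The operator $K_{jk}$ interchanges a single at
$k$ with a pseudospin at $j$, with a factor $1$ if the pseudospin is down and
$\theta$ if it is up. The operator $I_{jk}$ equals $v_s$ on the spin singlet
and $v_t$ on the spin triplet. Both vanish on all other states of the bond.

The maps $c_{j\sigma}\to(-)^{|j|}c_{j\sigma}$ and
$c_{j\sigma}\to(-)^{|j|}c^\dagger_{j\sigma}$ preserve the form (\ref{ham2})
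and the family $|\eta_n\rangle$. They allow us to replace $(t,X)$ by
$(|t-X|+|X|,|X|)$. Leaving aside $X=t$, where pairs never break, we may thus
assume $0\le X<t$, so that $\tau>0$ and $-1<\theta\le1$.

Clearly $\HH|\eta_n\rangle=0$. Let $\Delta_c$ be the least $\Delta$ for which
$\HH\ge0$, and put $U_c=qY-2\Delta_c$. For $\Delta>\Delta_c$ we have
$\HH\ge(\Delta-\Delta_c)\sum_js_j$. A state of zero energy then has no singles
and is annihilated by every $P_b$, so $|\eta_n\rangle$ is the unique ground
state at its filling. In this notation the criterion of \cite{BS} reads
\begin{equation}
2\Delta_c\le q\max\{2t,\,-v_t,\,J\},\qquad J\equiv\frac{2\tau^2}Y-v_s .
\label{bond}
\end{equation}
If the maximum is $2t$ or $-v_t$, equality holds, as one sees from one electron
at rest or from the saturated ferromagnet. The open case is the one in which
$J$ is largest. It includes all sufficiently small $Y$.

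We begin with two electrons. On two singles in a spin singlet, $\HH_0$ acts as
a matrix $h$ indexed by two-site sets $D$. Its diagonal element $\epsilon(D)$
is $2\Delta+v_s$ if $D$ is a bond and $2\Delta$ otherwise, and each hop has
amplitude $-t$. Let $f(D)$ be real and equal to $1$ on all bonds. The state
\begin{equation}
\psi_f=\sum_Df(D)|B_D\rangle+\frac\tau{\sqrt2\,Y}\sum_ja_j^\dagger|0\rangle
\quad\text{has}\quad
\langle\psi_f,\HH\psi_f\rangle=\langle f,hf\rangle-\frac{qN\tau^2}Y .
\label{trial}
\end{equation}
For $\Delta>qt$ introduce the lattice Green function
\begin{equation}
g(j)=\frac1N\sum_{Q}\frac{\Delta\,e^{iQ\cdot j}}
{\Delta-2t\sum_{i=1}^d\cos Q_i}>0 .\label{green}
\end{equation}
Its values $g_0$ at the origin and $g_1$ at a neighbor satisfy
$qtg_1=\Delta(g_0-1)$. Take $f(\{j,k\})=g(j-k)/g_1$, and let ${\bf 1}$ be the
indicator function of the bonds. Since only the hop onto the other single is
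missing,
\begin{equation}
hf=[J_*(\Delta)+v_s]\,{\bf 1},\qquad
J_*(\Delta)=\frac{2tg_0}{g_1}=\frac{2qt^2}\Delta\,\frac{g_0}{g_0-1}.
\label{Jstar}
\end{equation}
As $f>0$, $2\Delta$ is the largest eigenvalue of the matrix with hopping $+t$
and potential $J_*$ on the bonds. Hence $J_*$ is strictly increasing. Its range
is $(2t,\infty)$, so for $J>2t$ the equation $J_*(\Delta_2)=J$ has a unique
root $\Delta_2>qt$, and $J\le2\Delta_2\le J+2qt$. At $\Delta_2$ the energy
(\ref{trial}) vanishes, and for smaller $\Delta$ the same state has negative
energy. Therefore $\Delta_c\ge\Delta_2$.

We now prove the reverse inequality. Put $v=\|I_b\|=\max\{|v_s|,|v_t|\}$ and
$\kappa=t+v/2$, fix any $\delta>0$, and suppose that $J>2t$ and
\begin{equation}
\Delta_2\ge(1+\delta)q\kappa,\qquad
\kappa Y\le\begin{cases}y_0\,t^2,& d\ge2,\\ y_0\,X^2,& d=1,\end{cases}
\label{hyp}
\end{equation}
where $y_0>0$ will be chosen depending only on $d$ and $\delta$. The symbol
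$\lesssim$ denotes inequality up to a factor depending only on $d$ and
$\delta$. We set $\Delta=\Delta_2$ and $\alpha=\tau/\Delta$, and must show that
$\HH\ge0$.

Since $\epsilon(D)>2qt$, the inverse of $h$ is a convergent sum over walks
$\omega=(D_0,\dots,D_i)$ of the two singles. Their weights
$w(\omega)=t^i/[\epsilon(D_0)\cdots\epsilon(D_i)]$ are positive and invariant
under reversal. By (\ref{Jstar}), for every bond $b$,
\begin{equation}
\sum_{{\rm bonds}\ b'}\ \sum_{\omega:b\to b'}w(\omega)
=\frac1{J+v_s}=\frac Y{2\tau^2}.\label{sumrule}
\end{equation}
The walk with no steps contributes at least $1/(3\Delta)$. Hence
$\alpha^2\le Y/\kappa\le y_0$.

To construct the positive form, call $C_b$, $C_b^\dagger$, $K_{jk}$ and $I_b/v$
\emph{letters}. Each letter has norm at most one, is even in the fermions, and
specifies which of its two sites hold singles before and after it acts. A
\emph{word} $m$ is a formal product of letters. If two successive letters at
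some site have incompatible specifications, the product vanishes and we discard
the word. Otherwise $m$ has a support $Z(m)$, and definite sets
$\In(m),\Out(m)\subset Z(m)$ of sites that hold singles before and after it
acts. We write $\ell$ for its length and $\mu$ for its number of letters $C$
and $C^\dagger$.

Let $F=\sum_mF_m\,m$ be a self-adjoint, translation-invariant formal sum of
words, and let $F_0$ be its part with $\In=\Out=\emptyset$. Define another sum
$M$ by the coefficients
\[
M_m=\frac{F_m}{\Delta\,|\Out(m)|}\times
\begin{cases}1,&|\Out(m)|>|\In(m)|,\\ \frac12,&|\Out(m)|=|\In(m)|>0,\end{cases}
\]
with $M_m=0$ in all other cases. Let $M_j$ be the part of $M$ with
$j\in\Out(m)$. Then $s_jM_j=M_j$ and $\Delta\sum_j(M_j+M_j^\dagger)=F-F_0$. We
choose $F$ to solve
\begin{equation}
F=-2\tau\sum_b(C_b+C_b^\dagger)
-\sum_{j\ne k}(\Omega_{jk}M_k+M_j^\dagger\Omega_{jk})
-\sum_{j,k}M_j^\dagger\Omega_{jk}M_k .\label{fix}
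\end{equation}
Multiplying out then gives the identity
\begin{equation}
\HH=\sum_{j,k}(s_j+M_j)^\dagger\,\Omega_{jk}\,(s_k+M_k)
+2Y\sum_bP_b+F_0 .\label{sos}
\end{equation}
The first term is nonnegative, because $\|\Omega_{jk}\|\le\kappa$ for $j\ne k$
and $\Delta\ge q\kappa$.

To solve (\ref{fix}), put
\[
\rho=\sqrt{1+\delta},\qquad r=\frac{1-1/\rho}4,\qquad
\xi=\frac{r^2}{q\rho\alpha},\qquad \zeta=\frac\Delta{\rho^2q\kappa}.
\]
We have $\zeta\ge1$, and $\xi\ge1$ for small $y_0$. Give each word the
multiplicative weight $\rho^\ell\xi^\mu\zeta^{\ell-\mu}$, and use the norm
\[
p(F)=\frac1{2\Delta N}\sum_m|F_m|\,\rho^\ell\xi^\mu\zeta^{\ell-\mu}.
\]
The weighted sum of the absolute coefficients of $M_j$ does not depend on $j$.
Averaging it over $j$ cancels the factor $1/|\Out(m)|$, so by self-adjointness
of $F$ it is at most $p=p(F)$. The right side of (\ref{fix}) therefore has norm
at most $r^2+p/\rho+p^2$. It maps the ball $p\le r$ into itself, with Lipschitz
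constant at most $1/\rho+2r<1$. So (\ref{fix}) has a solution with $p\le r$,
and all the series in (\ref{sos}) converge in operator norm.

We need some structure of this solution. Read a word from right to left, and
call the number of $C$'s minus the number of $C^\dagger$'s met so far its
\emph{height}. Equation (\ref{fix}) builds each word from shorter ones. By
induction, all its words have connected support of at most $\ell+1$ sites.
Also by induction, each word of $M$ contains a $C$ and has nonnegative heights,
and if its final height is positive, the height never returns to zero after the
first $C$. Indeed, let $m,m'$ be words of $M$ with final heights $i,i'$.
Multiplying $m$ on the left by $\Omega$ adds no new height, and
$m^\dagger\Omega$ enters $M$ only if $i=0$. A product $m^\dagger\Omega m'$
enters $M$ only if $i'\ge i$, and then the height along $m^\dagger$ is at least
$i'-i$.

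The words of $F_0$ come only from the last sum in (\ref{fix}), with
$\In(m)=\In(m')=\emptyset$ and hence $i=i'>0$. Their height is thus positive
between the first $C$ and the last $C^\dagger$. A word of $F_0$ therefore
either has $\mu=2$ or has the form
\begin{equation}
(C_{b_4}T'C_{b_3})^\dagger\cdots(C_{b_2}TC_{b_1}),\label{ends}
\end{equation}
where $T$ and $T'$ contain only letters $K$ and $I/v$.

The operator $2Y\sum_bP_b+F_0$ commutes with all the $s_j$. It is enough to
bound it on a vector $\varphi$ whose singles occupy a definite set, with
complement $G$. Only words supported in $G$ contribute. We take in turn those
with $\mu=2$, those with $\ell=\mu=4$, and the rest.

Let $\psi$ be the result of applying to $\varphi$ the part of $M$ with $\mu=1$
and support in $G$. It has two singles in $G$. By (\ref{fix}),
$\HH_{0,G}\psi=-2\tau\sum_bC_b\varphi$, where $\HH_{0,G}$ contains the terms of
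$\HH_0$ inside $G$. The words of $F_0$ with $\mu=2$ contribute
$-\langle\psi,\HH_{0,G}\psi\rangle$. The two singles remain in a spin singlet,
so $\HH_{0,G}^{-1}$ has the same expansion as $h^{-1}$, with the walks confined
to $G$ and each multiplied by the corresponding product $T_\omega$ of letters
$K$. Put $T_\omega=0$ for walks not contained in $G$. By (\ref{sumrule}),
\begin{gather}
2Y\sum_b\|P_b\varphi\|^2-\langle\psi,\HH_{0,G}\psi\rangle
=4\tau^2\sum_{b,b'}\sum_{\omega:b\to b'}w(\omega)\,e_\omega ,\label{second}\\
e_\omega=\tfrac12\|C_b\varphi\|^2+\tfrac12\|C_{b'}\varphi\|^2
-{\rm Re}\,\langle C_{b'}\varphi,T_\omega C_b\varphi\rangle\ \ge0 .\nonumber
\end{gather}
We keep only two kinds of two-step walks.

A \emph{slide} along a path $j,k,l$ is the walk $\{j,k\}\to\{j,l\}\to\{k,l\}$.
If it lies in $G$, then
\begin{equation}
e_\omega\ge\tfrac14(1+\theta^2)\|P_{jl}\varphi\|^2,\qquad
e_\omega\ge\tfrac12(1-\theta^2)\|\nu_lP_{jk}\varphi\|^2 .\label{slide}
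\end{equation}
To see this, split $\varphi$ by the number of pairs on the three sites. Only
the sectors with one pair or one vacancy contribute. In either, let
$\phi_j,\phi_k,\phi_l$ be the components with that pair or vacancy at the
indicated site, in the basis built from the $a^\dagger$. Put
$u=(\phi_j+\phi_k)/\sqrt2$ and $u'=(\phi_k+\phi_l)/\sqrt2$. The sector
contributes $\frac12\|u\|^2+\frac12\|u'\|^2-\chi\,{\rm Re}\langle u',u\rangle$,
with $\chi=1$ for one pair and $\chi=\theta^2$ for one vacancy. This is at
least $\frac14(1+\chi)\|u-u'\|^2$ and at least $\frac12(1-\chi)\|u\|^2$, which
gives (\ref{slide}).

A \emph{shift} moves the two singles, one after the other, from $b$ to the
opposite bond $b'$ of a plaquette. Inside $G$ it sends
$|B_b\rangle|A_{b'}\rangle$ to $-\theta|A_b\rangle|B_{b'}\rangle$, and it sends
pseudospin triplets to triplets. Hence
\begin{equation}
e_\omega\ge(1+\theta)\|P_{b'}P_b\varphi\|^2\ \ \text{inside }G,\qquad
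e_\omega\ge\tfrac12\|P_b\varphi\|^2\ \ \text{otherwise}.\label{shift}
\end{equation}
Let $\EE_Z$ be the sum of $e_\omega$ over the slides and shifts that visit a
set $Z$. Each has weight $t^2/[2\Delta(2\Delta+v_s)^2]$, and
$|v_s|\le2\Delta/q$. So (\ref{second}) is at least
\begin{equation}
\frac{\alpha^2t^2}{2\Delta(1+1/q)^2}\,\EE_\Lambda .\label{gain}
\end{equation}

The words with $\ell=\mu=4$ give a ring exchange, as in the strong-coupling
expansion of the Hubbard model \cite{Ta}. By (\ref{fix}), the part of $M$ with
$\ell=\mu\le3$ is
\[
-\alpha\sum C_b-\frac{\alpha^2}2\sum C_{b'}^\dagger C_b
-\frac{\alpha^3}4\sum C_b^\dagger C_{b'}C_{b''} .
\]
The second sum runs over ordered pairs of bonds with one common site, and the
third over directed self-avoiding paths with successive bonds $b'',b,b'$. Only
products of the first and third sums enter $F_0$ at length four, and the path
must close around a plaquette. On a plaquette $1234$ put
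$|\phi\rangle=|A_{12}\rangle|A_{34}\rangle$ and
$|\phi'\rangle=|A_{14}\rangle|A_{23}\rangle$. There are eight directed paths,
each with two choices of the site $j$ in (\ref{fix}), and
$\langle B_{14}B_{23}|B_{12}B_{34}\rangle=-\frac12$. The result is
\[
-4\Delta\alpha^4\big(C_{14}^\dagger C_{23}^\dagger C_{12}C_{34}+{\rm h.c.}\big)
=2\Delta\alpha^4\big(|\phi'\rangle\langle\phi|+{\rm h.c.}\big)
\ge-\Delta\alpha^4P_{13}P_{24},
\]
since $|\phi\rangle-|\phi'\rangle
=\frac12(a_1^\dagger-a_3^\dagger)(a_4^\dagger-a_2^\dagger)|0\rangle$ is the
unit vector on which $P_{13}P_{24}$ projects. By (\ref{slide}), the $e_\omega$
of the eight slides in the plaquette add up to at least
$(1+\theta)^2\|P_{13}P_{24}\varphi\|^2$. No slide lies in two plaquettes, and
$1+\theta=2\tau/t$. The ring exchange therefore contributes at least
$-\alpha^2t^2\EE_\Lambda/(4\Delta)$. It is absent for $d=1$. The numerical
factor in (\ref{gain}) is $2/9$ for $d=1$ and at least $8/25$ for $d\ge2$. In
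all cases at least $\alpha^2t^2\EE_\Lambda/(15\Delta)$ is left.

The remaining words have the form (\ref{ends}) with $\ell\ge5$. Let
$Z\subset G$ be the support of one of them, and $C_{b'}TC_b$ either of its two
end factors. We claim that
\begin{equation}
\|C_{b'}TC_b\varphi\|^2\lesssim\frac{\ell^4}\gamma\,\EE_Z,\qquad
\gamma=\begin{cases}1+\theta,&d\ge2,\\ 1-\theta^2,&d=1.\end{cases}
\label{local}
\end{equation}
The proof moves pseudospins by the unitary exchanges $\pi_{xy}=1-2P_{xy}$. If
$x,y\in Z$ are on the same sublattice, $\pi_{xy}$ is a product of at most $|Z|$
exchanges of the end points of slides in $Z$. The triangle inequality and
(\ref{slide}) give
\begin{equation}
\|(1-\pi_{xy})\varphi\|\lesssim\ell\sqrt{\EE_Z}.\label{move}
\end{equation}
Next let $x\in Z\setminus b$, and write $b=\{j,k\}$ with $j$ on the sublattice
of $x$. A shortest path in $Z$ from $j$ to $x$ begins with three sites
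$j,k',x'$. Conjugation by $\pi_{kk'}\pi_{xx'}$ turns $\nu_xP_b$ into
$\nu_{x'}P_{jk'}$ (with $\pi_{xx}=1$). By (\ref{slide}) and (\ref{move}),
\begin{equation}
\sqrt{1-\theta^2}\;\|\nu_xP_b\varphi\|\lesssim\ell\sqrt{\EE_Z}.\label{one}
\end{equation}
Now $C_{b'}TC_b$ vanishes unless some site of $Z\setminus b$ holds a pair. Thus
$\|C_{b'}TC_b\varphi\|^2\le\sum_x\|\nu_xP_b\varphi\|^2$, which proves
(\ref{local}) for $d=1$.

For $d\ge2$ and distinct $x,y\in Z\setminus b$ we also have
\begin{equation}
\sqrt{1+\theta}\;\|P_{xy}P_b\varphi\|\lesssim\ell\sqrt{\EE_Z}.\label{two}
\end{equation}
If $x$ and $y$ are on the same sublattice, this follows from (\ref{move}).
Otherwise choose a bond $b''$ opposite to $b$ in a plaquette. If
$b''\not\subset G$, use the second bound in (\ref{shift}). If $b''\subset G$,
then (\ref{move}) holds on $Z\cup b''$, since every slide in that set visits
$Z$. Two exchanges bring $x,y$ onto $b''$, and the first bound in (\ref{shift})
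applies. This proves (\ref{two}).

In $TC_b$ each letter $I/v$ acts as a number of modulus at most one, and we may
omit it. What remains is the same product with $\theta=1$, multiplied on the
right by $\prod_x[1-(1-\theta^{i_x})\nu_x]$. Here $i_x$ counts the moves of the
pseudospin that starts at $x$, so $\sum_xi_x\le\ell$. For $\theta=1$ the
pseudospins are merely permuted. Let $x,y$ be the initial sites of the two that
arrive on $b'$. Since $|1-\theta^i|\le i(1-\theta)$,
\[
\|C_{b'}TC_b\varphi\|\le\|P_{xy}P_b\varphi\|
+(1-\theta)\,\ell\max_{l\in Z\setminus b}\|\nu_lP_b\varphi\| .
\]
With (\ref{one}) and (\ref{two}), this completes the proof of (\ref{local}).

Each remaining word has weight at least $\rho^\ell\xi^4\min\{\xi,\zeta\}$, and
$1/\xi,\,1/\zeta\lesssim\kappa/\Delta$. As $p(F)\le r$, these words satisfy
$N^{-1}\sum|F_m|\rho^\ell\lesssim\alpha^4\kappa$. By (\ref{ends}) and
(\ref{local}), each obeys
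$|\langle\varphi,m\varphi\rangle|\lesssim\ell^4\EE_{Z(m)}/\gamma$. A given
slide or shift meets at most $4(\ell+1)$ of the $N$ translates of $Z(m)$, and
$\ell^5\lesssim\rho^\ell$. Collecting the three contributions, we obtain
\begin{equation}
\Big\langle\varphi,\Big(2Y\sum_bP_b+F_0\Big)\varphi\Big\rangle\ge
\frac{\alpha^2t^2}\Delta
\Big[\frac1{15}-{\rm const}\cdot\frac{\alpha\kappa\tau}{\gamma t^2}\Big]
\EE_\Lambda ,\label{final}
\end{equation}
with a constant depending only on $d$ and $\delta$. The last fraction equals
$\alpha\kappa/(2t)$ for $d\ge2$ and $\alpha\kappa/(4X)$ for $d=1$. Since
$\alpha\kappa\le\sqrt{\kappa Y}$, it is at most $\sqrt{y_0}$. For small $y_0$
the bracket is positive, and (\ref{sos}) gives $\HH\ge0$.

This is our main result. \emph{For each $d$ and $\delta>0$ there is $y_0>0$,
independent of $L$, such that under (\ref{hyp}) the states $|\eta_n\rangle$ are
ground states at all fillings if and only if $U\le U_c=qY-2\Delta_2$, where
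$\Delta_2$ is the unique root $\Delta>qt$ of}
\begin{equation}
\frac{2(t-X)^2}Y+\frac{Y-3W}2=\frac{2qt^2}\Delta\,\frac{g_0}{g_0-1},\qquad
g_0=\frac1N\sum_Q\frac\Delta{\Delta-2t\sum_i\cos Q_i}.\label{main}
\end{equation}
\emph{For $U<U_c$ they are the unique ground states at their fillings.}

Because $2\Delta_2\ge J$, the conditions (\ref{hyp}) hold for any fixed $t$,
$X$, $W$ and all sufficiently small $Y$, unless $d=1$ and $X=0$. Expanding
(\ref{main}) in this limit gives
\[
-U_c=\frac{2\tau^2}Y-\frac{3W}2
+\Big[\frac12-q+2(2q-3)\frac{t^2}{\tau^2}\Big]Y+O(Y^2).
\]
The result is not confined to large $|U|$. For small $W$ and $Y$, with $\tau^2$
proportional to $Y$, it reaches any fixed $\Delta_2>qt$. On the infinite chain
(\ref{main}) becomes $-U_c=J+4t^2/J-2Y$. On the infinite square lattice
$g_0=(2/\pi){\bf K}(4t/\Delta)$, where ${\bf K}$ is the complete elliptic
integral of the first kind as a function of its modulus.

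The boundary is the same at every filling $0<n<2$. Suppose that (\ref{hyp})
holds for all large $L$. Then $\Delta_2$ tends to the root $\Delta_2^\infty$ of
(\ref{main}) with the sum replaced by an integral, and $g$ decays
exponentially. Cut off the corresponding state (\ref{trial}) to a cube of side
$R$. For $\Delta<\Delta_2^\infty$ its energy is a negative multiple of $R^d$
plus $O(R^{d-1})$, and so is negative for some fixed $R$. Place a small
positive density of separated copies of this state in one slab of the lattice,
and pack the other electrons as pairs into another slab. The copies gain an
energy of order $L^d$, while the interfaces cost $O(L^{d-1})$. So for large $L$
the state $|\eta_n\rangle$ is not a ground state.

The exclusion of the chain with $X=0$ is necessary. Put $z=2t/J$ and
$\Delta=\Delta_2^\infty=t(z+1/z)$. On a long segment $1,\dots,R$ of an
otherwise empty ring, sum over all even sets of singles $j_1<j_2<\cdots$. Bind
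$j_{2i-1}$ and $j_{2i}$ in the state $|B\rangle$, with amplitude
$(Y/\sqrt2\,t)\,z^{j_{2i}-j_{2i-1}-1}$. Give the other sites of the segment, in
order, the pseudospins down, up, down, and so on. Two adjacent pseudospins then
have overlap $1/\sqrt2$ with $|A_b\rangle$ if they lie outside the bound
singlets, and $-1/\sqrt2$ if they lie inside one.

In this state a single that can hop both ways has local energy
$\Delta-tz-t/z=0$. A bound singlet on a bond costs $2t/z=J$ for its two blocked
hops, and this cancels the contribution $-J$ of $P_b$, $C_b+C_b^\dagger$ and
$I_b$. Apart from end terms of order one, only \emph{contacts}
$j_{2i+1}=j_{2i}+1$ are left. On a contact the blocked hops give $2tz=Jz^2$,
and $I_b$ gives $(v_s+3v_t)/4=-Y/2$. Relative to the amplitude of the contact,
the component along $|B_b\rangle$ is $-\frac12$. The matching component along
$|A_b\rangle$, in which $j_{2i-1}$ is bound to $j_{2i+2}$, is $-z^2t/Y$. These
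give $(J+v_s)(z^4-z^2)$. The energy per contact is thus
\[
(J+v_s)z^4-v_sz^2-Y/2=-Y/2+O(Y^2).
\]
The squared amplitudes are generated by a strictly positive $2\times2$ transfer
matrix, so contacts have positive density. For small $Y$ and large $R$ the
energy is negative. Hence $\Delta_c$ stays strictly above $\Delta_2^\infty$ as
$L\to\infty$: here a many-electron instability comes first.

We have not evaluated $y_0$, and our estimates would make it very small. A
truncated form of (\ref{sos}), however, gives explicit bounds for all $Y>0$, on
any connected bipartite lattice of coordination number $q$. With
$O_j=\tau s_j-Y\sum_{b\ni j}C_b$,
\[
\HH=\frac1Y\sum_jO_j^\dagger O_j+\HH_0-\frac{\tau^2}Y\sum_js_j
-Y\sum_j\sum_{k\ne l}C_{jl}^\dagger C_{jk},
\]
where $k,l$ are neighbors of $j$. The product of two spin-singlet projectors
sharing a site has norm $\frac12$, so
$|\langle C_{jl}\varphi,C_{jk}\varphi\rangle|
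\le\frac12\|s_kP_{jl}\varphi\|\,\|s_lP_{jk}\varphi\|$ for any $\varphi$.
Addition of pseudospins gives $\sum_{k\ne l}P_{jk}\le\frac q2(1-s_j)$
\cite{An}. The last term and the hopping together are therefore at least
$-(t+qY/4){\cal N}$, where ${\cal N}$ counts the bonds with exactly one single.
Since ${\cal N}+2\sum_bs_js_k=q\sum_js_j$, we obtain the upper bound in
\begin{equation}
J\le2\Delta_c\le\frac{2\tau^2}Y+q\max\Big\{2t+\frac{qY}2,\,-v_s,\,-v_t\Big\}.
\label{explicit}
\end{equation}
The lower bound is (\ref{trial}) with $f={\bf 1}$. The ratio of the two bounds
tends to one as $Y\to0$, whereas (\ref{bond}) is too large by the factor $q$.
For example, on the cubic lattice with $X=V=0$ and $W=Y=t/10$, the bond
criterion requires $-U\ge118.8\,t$, while (\ref{explicit}) gives
$19.3\,t\le-U_c\le33.2\,t$.

As in \cite{MC}, there is a ferromagnetic counterpart. Take $X=0$ and $W>0$,
with $V$ and $Y$ now unconstrained. Subtract from $H$ a suitable linear
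function of the electron number, and apply
$c_{j\downarrow}\to(-)^{|j|}c^\dagger_{j\downarrow}$, which interchanges spin
and pseudospin. The result has the form (\ref{ham2}), with $W$ in place of $Y$
and $\Delta=(U+qW)/2$. The operator $I_b$ now has the eigenvalue $v_s=Y-V$ on
the singlet, and $-V-Y$, $V-W$, $V-W$ on the triplet. The proof of (\ref{main})
used only $\|I_b\|=v$ and $I_b|B_b\rangle=v_s|B_b\rangle$, so it applies
unchanged. For $d\ge2$ and sufficiently small $W$, the saturated ferromagnet is
thus a ground state at half filling if and only if
\[
U\ge2\Delta_2-qW,\qquad J_*(\Delta_2)=\frac{2t^2}W+V-Y .
\]
The state (\ref{trial}) becomes a state with one reversed spin. The
single-spin-flip instability computed by Hirsch (see \cite{Wa}), which a priori
gives only a necessary condition, is in this range the true boundary.

To conclude, at weak pair hopping the sufficient conditions for an
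$\eta$-paired ground state can be replaced by the necessary and sufficient
condition (\ref{main}). It depends on the dimension through the lattice Green
function and is independent of the filling. The constraint $V=(W-Y)/2$ is still
needed to make $|\eta_n\rangle$ an eigenstate. For intermediate $Y$, and for
the chain with $X=0$, the exact boundary remains open, and is confined by
$\Delta_c\ge\Delta_2$, (\ref{bond}) and (\ref{explicit}).

\end{document}
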